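\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hoc}{\Gamma^{\mathrm{hoc}}}
\newcommand{\dpt}{\Gamma^{\mathrm{dp}}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Convex slices and cell-like connectedness loci]{Antiholomorphic correspondences: convex Shabat slices and cell-like connectedness loci}
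\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study parameter spaces of Schwarz reflections and antiholomorphic correspondences defined by univalent restrictions of polynomials. We prove that the round disks on which a rational map is univalent form a convex family. We deduce that the Shabat slices of Lyubich, Mazor and Mukherjee, known to be topological quadrilaterals, are convex, with two straight sides and two sides of positive curvature. We then pass from these planar slices to the full family, of real dimension $2d-2$. For every $d\geq2$, we show that its interior is contractible and that its connectedness locus is cell-like. In particular, the space of matings of the anti-Hecke group with parabolic anti-rational maps is connected in every degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preamble}
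Let $f$ be a polynomial that is univalent on a round disk $D$, and let $\eta$ be the reflection in $\partial D$. These data generate the Schwarz reflection $f\circ\eta\circ(f|_D)^{-1}$ of the quadrature domain $f(D)$, and the correspondence $z\mapsto w$ given by
$$\frac{f(w)-f(\eta(z))}{w-\eta(z)}=0.$$
Lyubich, Mazor and Mukherjee showed in \cite{I} that matings of the anti-Hecke group with parabolic anti-rational maps of degree $d$ arise in this way. These matings form a compact connectedness locus $\cC_d$ in a family of real dimension $2d-2$.

The global topology of this family has been described in real dimension two. The case $d=2$ is treated in \cite{LLMM}. In \cite{II}, the slices defined by Shabat polynomials are shown to be topological quadrilaterals with connected connectedness loci. To our knowledge, the connectedness of $\cC_d$ itself has not been established for any $d\geq3$. In this paper we determine the geometry of the slices, and we treat the full family in all degrees.

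\subsection{The full family and its Shabat slices}
Fix $d\geq2$ and put $n=d+1$, $\Delta=B(1,1)$ and $\Delta_a=a\Delta=B(a,|a|)$. Let $\cP\subset\C^{d-1}$ be the space of polynomials
$$f(z)=z^2+c_3z^3+\dots+c_nz^n,\qquad c_n\neq0.$$
The $d-1$ zeros of $f'(z)/z$ are the \emph{free critical points} of $f$, and their images are the \emph{free critical values}. For $a\in\C^*$ we write $f^a(z)=a^{-2}f(az)$.

Let $\cU$ consist of those $f\in\cP$ that are injective on $\overline\Delta$ and have no free critical point there. For $f\in\cU$, the Jordan domain $\Omega_f=f(\Delta)$ has a single cusp, at $0$. We denote its Schwarz reflection by $\sigma_f$, and put $T^0_f=\widehat\C\setminus(\Omega_f\cup\{0\})$. The \emph{escape time} of a point $y$ is the least $m\geq0$ with $\sigma_f^m(y)\in T_f^0$, or $\infty$ if there is none. The parameter space and its connectedness locus are
\begin{align*}
S_d&=\{f\in\cU:\ \text{all free critical values lie in }\Omega_f\cup\{0\}\},\\
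\cC_d&=\{f\in\cU:\ \text{no free critical value escapes}\}.
\end{align*}
By \cite[Proposition~3.3]{I}, $\cC_d$ is the space denoted by $\mathcal S_{\mathcal R_d}/\mathrm{Aut}(\C)$ in \cite{I,II}.

A rooted dessin $\cT$ with $d$ edges determines a Shabat polynomial $\pmb f\in\cP$, together with a simple preimage $v_w$ of its non-zero critical value; see \cite[\S3]{II}. We have placed the critical point $v_b$ of \cite{II} at $0$. The associated slice is
$$S_\cT=\{a\in\C:\ v_w\in\Delta_a\text{ and }\pmb f\text{ is injective on }\overline{\Delta_a}\},$$
and $a\mapsto\pmb f^a$ maps it into $S_d$. By \cite[Theorem~A]{II}, its closure is a topological quadrilateral. The sides are a straight segment $\Gamma^\perp$, an arc $\hoc$ along which the cusp has higher order, and two arcs $\dpt$ along which the quadrature domain has a double point.

\subsection{Main results}
We begin with a property of arbitrary rational maps. A Hermitian form $h$ on $\C^2$ defines a subset $D_h=\{h>0\}$ of $\widehat\C$, and every round disk has this form.

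\begin{thmx}\label{A}
Let $f$ be a rational map of degree at least two. The Hermitian forms $h$ for which $f$ is injective on $D_h$ constitute a closed convex cone in $\R^4$. In particular, if $f$ is a polynomial with radius of univalence $r_f(a)$ at $a$, then $|a|^2-r_f(a)^2$ is a convex function of $a$.
\end{thmx}

This leads to a geometric form of \cite[Theorem~A]{II}. Put $\kappa=c_3^3-2c_3c_4+c_5$, where $c_j=0$ for $j>n$.

\begin{thmx}\label{B}
For every rooted dessin $\cT$, the slice $S_\cT$ is convex. Moreover:
\begin{enumerate}
\item $\hoc$ is a straight segment. It is the intersection of the line $\re(c_3a)=1$ with the closure of one of the three sectors forming $\{\re(\kappa a^3)>0\}$. Thus it subtends the angle $\pi/3$ at $v_b=0$.
\item The two arcs of $\dpt$ are non-singular real-analytic arcs of nowhere vanishing curvature.
\end{enumerate}
\end{thmx}

Part (1) answers the question, raised after \cite[Lemma~4.19]{II}, whether $\hoc$ is smooth. Theorems~\ref{A} and~\ref{B} are proved in \S\ref{convex} and \S\ref{quad}.

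Our principal result carries the topological conclusions of \cite[Theorems~A,~B]{II} from one free critical value to the full family. A non-empty compact subset of a Euclidean space is \emph{cell-like} if it is null-homotopic in each of its neighborhoods.

\begin{thmx}\label{C}
For every $d\geq2$, the interior of $S_d$ is a contractible domain in $\C^{d-1}$, and the connectedness locus $\cC_d$ is cell-like. In particular, $\cC_d$ is connected, and so is its complement in $\C^{d-1}$.
\end{thmx}
\noindent(See Theorems~\ref{contractible} and~\ref{celllike}.)

This is a counterpart of the theorem of Branner--Hubbard \cite{BH} and Lavaurs \cite{Lav} on polynomial connectedness loci. For polynomials the connectedness locus is known to be cellular, that is, a nested intersection of balls. We do not prove this stronger property here.

\subsection{Special features of the family and comments on the proofs}

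\subsubsection{Tube domains}
Theorem~\ref{A} reduces to Bochner's tube theorem. The same tool gives convexity of the complementary components of coamoebas and of imaginary projections; see \cite{NS,JTW}. For maximal disks of univalence of a special class of real rational maps, see \cite{KST}.

\subsubsection{Moving the critical values}
The external map of our family is rigid, so the stretching deformation of \cite{BH} is not available. We instead record the conformal positions of the escaping critical values, as is done for a single critical value in \cite{LLMM,II}, and move them by quasiconformal surgery. Such surgeries need not be continuous in the parameter (cf.\ \cite[\S5]{DP}). We restore continuity by damping the invariant Beltrami coefficient, and then pass to limits as in \cite{DH}. The induction starts by merging all free critical values into one. This lands in a Shabat slice, which is convex.

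\subsubsection{The cusp}
The locus $\cC_d$ is not contained in the interior of $S_d$, because the cusp can have higher order and free critical values can collide with it. To push $\cC_d$ into the interior we prove an a priori bound: the escaping set contains a sector of definite size at the cusp. The device of shrinking the disk towards the cusp is taken from \cite[Lemma~4.17]{II}.

\section{Background and prior results}

\subsection{Shabat slices}
We use the following facts from \cite[Corollary~3.10 and \S4]{II}; see in particular Proposition~4.11, Corollary~4.12, Theorem~4.16, Lemma~4.19 with its proof, and Theorem~4.21 there.

\begin{theorem}\label{prior}
The interior of $S_\cT$ is a non-empty Jordan domain with boundary $\hoc\cup\Gamma^\perp\cup\overline{\dpt}$, and $S_\cT=\Int S_\cT\cup\hoc$. The set $\hoc$ is a closed arc. The cusp has type $(7,2)$ at its two endpoints and type $(5,2)$ at its other points. For $a\in\dpt$, we have $v_w\in\Delta_a$, and $\pmb f(\partial\Delta_a)$ has exactly one cusp and one double point. The two branches at the double point have contact of order one.
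\end{theorem}

\subsection{Classical tools}
Besides the Koebe and Hurwitz theorems, we use three results.
\begin{itemize}
\item (Bochner \cite{Bo}.) If $U\subset\R^2$ is open and connected, every holomorphic function on $\R^2+iU$ extends to $\R^2+i\,\mathrm{conv}(U)$.
\item (Rad\'o \cite[Theorem~2.11]{Po}.) If parametrized Jordan curves converge uniformly to a parametrized Jordan curve, the normalized Riemann maps converge uniformly on the closed disk.
\item (Ahlfors--Bers \cite{AB}.) If Beltrami coefficients of norm at most $k<1$ converge almost everywhere, the normalized solutions converge uniformly on the sphere.
\end{itemize}

\subsection{Dynamics near the cusp}\label{cusp}
From now on, $\eta$ is the reflection in $\partial\Delta$. In the coordinate $w=1/z$ we have $\Delta_a=\{\re(aw)>1/2\}$ and $\eta(w)=1-\overline w$. Let $\tau$ be the local deck involution of $f\in\cP$ at $z=0$. With $u=w-c_3/2$, the binomial series gives
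$$f^{-1/2}=u+\Big(\frac{3c_3^2}{8}-\frac{c_4}{2}\Big)u^{-1}-\frac\kappa2u^{-2}+O(u^{-3}).$$
Since $\tau$ changes the sign of $f^{-1/2}$, we obtain, locally uniformly in $f$,
\begin{equation}\label{tau}
\tau(u)=-u+\kappa u^{-2}+O(u^{-3}),\qquad \tau\eta(w)=\overline w+c_3-1+O(w^{-2}).
\end{equation}
For $f\in\cU$ and $z\in\overline\Delta$ near $0$, we have $\sigma_f(f(z))=f(\tau\eta(z))$. If this point lies in $\overline{\Omega_f}$, its preimage in $\overline\Delta$ is $\tau\eta(z)$.

Put $\cU^\circ=\{f\in\cU:\re c_3<1\}$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $f\in\cP$ is univalent on $\Delta$, then $\re c_3\leq1$ and $f^r\in\cU^\circ$ for $0<r<1$.
\item $\cU^\circ$ is open in $\cP$.
\item A sequence in $\cP$ with bounded coefficients and bounded critical values has a subsequence converging in $\cP$.
\item Let $g_k\to f$ in $\cU$, and let $y_k\to0$ with $|\arg y_k|\leq\pi-\theta$ for some $\theta>0$. Then the escape time of $y_k$ under $\sigma_{g_k}$ tends to infinity.
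\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\re c_3>1$, then by \eqref{tau} the involution $\tau$ exchanges two points of $\Delta$. Next, $r\overline\Delta\subset\Delta\cup\{0\}$, and $f\neq0$ on $\Delta$ because $f$ is open and injective there. Finally, $f^r$ has cubic coefficient $rc_3$.

(2) Suppose that polynomials converging to $f\in\cU^\circ$ identify pairs of distinct points of $\overline\Delta$. Both points must converge to $0$, so they are exchanged by $\tau$. This contradicts \eqref{tau}.

(3) Let $f_k\to f$, with all critical values in $B(0,R)$. Then $f_k^{-1}(B(0,R))$ is connected. If $\deg f<n$, this set contains $0$ and a zero of $f_k$ tending to $\infty$. So it meets a fixed circle on which $|f|>2R$, which is impossible for large $k$.

(4) Write $y_k=g_k(1/w_k)$ with $w_k=y_k^{-1/2}+O(1)$, so that $\re w_k\to+\infty$. By \eqref{tau}, each iterate changes $\re w$ by a bounded amount.
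\end{proof}

\begin{lemma}\label{flow}
There is a local flow $\Phi_\epsilon$ on $\cP$ that adds $\epsilon$ to every free critical value.
\end{lemma}

\begin{proof}
Let $q_f$ be the Taylor polynomial of degree two of $z/f'(z)$ at $0$. The polynomial $1-q_f(z)f'(z)/z$ has degree at most $n$ and is $O(z^3)$. It therefore defines a holomorphic vector field on $\cP$. It equals $1$ at each free critical point, so the free critical values move with velocity $1$ where these points are simple. By density, the resulting differential equations for the symmetric functions of the free critical values hold on all of $\cP$.
\end{proof}

\section{The univalence locus of a rational map is convex}\label{convex}

\begin{proof}[Proof of Theorem~\ref{A}]
The set in question is clearly a closed cone. Let $h_0,h_1$ belong to it, and put $h=h_0+h_1$ and $D_j=D_{h_j}$. The set $D_h$ is connected and lies in $D_0\cup D_1$. So there is nothing to prove if $D_0,D_1$ are nested or disjoint.

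The map $f$ has at least two distinct critical points, and they lie outside $D_0\cup D_1$. Hence the only remaining case is that of two disks whose boundaries cross. We move the crossing points to $0$ and $\infty$. After a rotation and a relabeling,
$$D_0=\{0<\arg z<\pi\},\quad D_1=\{\theta<\arg z<\theta+\pi\},\quad D_h=\{t<\arg z<t+\pi\},$$
with $0<t<\theta<\pi$. Write $f=p/q$ in lowest terms, and put
$$Q(z,z')=\frac{p(z)q(z')-p(z')q(z)}{z-z'}.$$
Then $f$ is injective on an open set $D\subset\C$ if and only if $Q$ has no zero in $D\times D$.

It follows that $1/Q(e^\zeta,e^{\zeta'})$ is holomorphic on the tube over the connected set $(0,\pi)^2\cup(\theta,\theta+\pi)^2$. By Bochner's theorem it extends to the tube over the convex hull, which contains $(t,t+\pi)^2$. The product of this extension with $Q(e^\zeta,e^{\zeta'})$ is identically $1$. So $Q$ has no zero in $D_h\times D_h$.

For the last assertion, take $h=t+2\re(\overline az)-|z|^2$. This form lies in the cone exactly when $t\leq r_f(a)^2-|a|^2$.
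\end{proof}

\section{The parameter space $S_\cT$ is a convex quadrilateral}\label{quad}

\begin{proof}[Proof of Theorem~\ref{B}]
\textbf{Step I: The interior is convex.}
The disk $\Delta_a$ is defined by the form $2\re(\overline az)-|z|^2$, which is affine in $a$. By Theorem~\ref{A}, the set $P=\{a:\pmb f\text{ is univalent on }\Delta_a\}$ is closed and convex. By Lemma~\ref{basic}, a point $a\neq0$ lies in $\Int P$ if and only if $\pmb f^a\in\cU^\circ$. Hence
\begin{equation}\label{interior}
\Int S_\cT=\Int P\cap\{|a-v_w|<|a|\}=\{a:\pmb f^a\in\cU^\circ,\ v_w\in\Delta_a\},
\end{equation}
and this set is convex.

\smallskip\noindent\textbf{Step II: The higher order cusp locus.}
Near $w=\infty$ we have $|\pmb f|\asymp|w|^{-2}$ and $|d\pmb f/dw|\asymp|w|^{-3}$. So the cusp has type $(\nu,2)$ exactly when the distance between the line $\partial\Delta_a$ and its $\tau$-image is comparable to $|w|^{3-\nu}$. By \eqref{tau}, $\nu>3$ if and only if $\re(c_3a)=1$.

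Suppose that this holds. In the coordinate $v=au$, the disk $\Delta_a$ is the right half-plane, and
$$\re\tau(iy)=-\re(\kappa a^3)\,y^{-2}+O(|y|^{-3})\qquad(y\in\R).$$
Univalence therefore forces $\re(\kappa a^3)\geq0$, and the cusp has type $(5,2)$ exactly when this inequality is strict. By Theorem~\ref{prior}, $\hoc$ is a segment of the line $\re(c_3a)=1$ on which $\re(\kappa a^3)$ is positive, except at the two endpoints, where it vanishes. This proves (1). Since $S_\cT=\Int S_\cT\cup\hoc$, the slice is convex.

\smallskip\noindent\textbf{Step III: The double point locus.}
Just beyond the ends of $\hoc$, we have $\re(\kappa a^3)<0$. So the convex set $P$ meets the line $\re(c_3a)=1$ only in $\hoc$. Let $a_0\in\dpt$; then $\re(c_3a_0)<1$. By the argument of Lemma~\ref{basic}(2), univalence can fail for $a$ near $a_0$ only near the two preimages $w_1,w_2$ of the double point.

Make an affine change of the coordinate $w$ so that $\Delta_{a_0}$ is the upper half-plane. Nearby disks are $\{\im w>p\re w+q\}$, and $(p,q)$ is a projective chart of the $a$-plane. The local deck transformation from $w_1$ to $w_2$ has the form
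$$\vartheta(w_1+\epsilon)=w_2-k\epsilon+b\epsilon^2+\cdots,\qquad k>0,\quad \im b<0,$$
where the last inequality expresses contact of order one. Choose the origin so that $kw_1+w_2=0$. Then $w_1\neq0$.

At the point of the line $\im w=p\re w+q$ with real part $w_1+x$, the height $\im\vartheta-p\re\vartheta-q$ equals
$$-(k+1)q+\im\big(b(x+ipw_1)^2\big)+O\big(|qx|+|qp|+q^2+|x|^3+|p|^3\big).$$
Univalence holds if and only if this is non-positive for all small $x$. The maximum in $x$ is non-degenerate, so its value is analytic in $(p,q)$. Setting it equal to zero, we find that $\dpt$ is locally the analytic graph
$$q=\frac{|b|^2w_1^2}{(k+1)|\im b|}\,p^2+O(p^3).$$
Non-vanishing of curvature is a projective invariant, so (2) follows.
\end{proof}

\section{External dynamics and a nest of parameter sets}

\subsection{A convex exhaustion of the model}
Let $\Pi\subset\D$ be the closed regular ideal $n$-gon, and let $\omega$ be the rotation by $2\pi/n$. Fix a side $s$ of $\Pi$. Let $\rho$ be the reflection in $s$, and let $H^-\supset\Pi$ and $H^+$ be the closed half-planes bounded by $s$. The Nielsen map $\cN:\D\setminus\Int\Pi\to\D$ equals $\omega^j\rho\,\omega^{-j}$ on $\omega^jH^+$. Its quotient by $\omega$ is the anti-Farey map of \cite{I}. For $E\supset\Pi$, put $E'=\Pi\cup\cN^{-1}(E)$.

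For $t\geq0$, let $B_t$ be the closed hyperbolic ball about $0$ whose radius exceeds the inradius of $\Pi$ by $t$. Let $E_t$ be the closed convex hull of $\Pi\cup B_t$ in $\D$. In the Klein model this is a Euclidean convex hull, from which the following properties are evident.
\begin{itemize}
\item $E_0=\Pi$, and $E_t\subset\Int E_{t'}$ for $t<t'$.
\item The closure $\overline{E_t}$ meets the unit circle only at the vertices of $\Pi$.
\end{itemize}
A \emph{vertex coordinate} is an upper half-plane coordinate $\zeta$ in which a given vertex of $\Pi$ is $\infty$ and the adjacent sides are $\re\zeta=-1$ and $\re\zeta=0$. For each $R$, we have
\begin{equation}\label{strip}
\{|\re\zeta|\leq R,\ \im\zeta\geq1\}\subset E_t\quad\text{for all large }t.
\end{equation}

\begin{lemma}\label{steps}
For every $t_*$ there is $\delta>0$ such that $E_{t+\delta}\subset E_t'$ for $0\leq t\leq t_*$.
\end{lemma}

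\begin{proof}
By compactness and symmetry, it suffices to find, for each $t$, some $\delta>0$ with $\rho(E_{t+\delta}\cap H^+)\subset E_{\max(t-\delta,0)}$. The set $E_{t+\delta}\cap H^+$ is the closed convex hull of $s\cup(B_{t+\delta}\cap H^+)$. So we need only consider $\rho(B_{t+\delta}\cap H^+)$.

For $t=0$ this is a small subset of $H^-$ near the midpoint of $s$, so it lies in $\Pi$. For $t>0$, the compact set $\rho(B_t\cap H^+)$ lies in $s\cup\Int B_t$. Hence it lies in $\Int E_{t'}$ for some $t'<t$, and so does $\rho(B_{t+\delta}\cap H^+)$ for small $\delta$.
\end{proof}

\subsection{The external coordinate}
For $f\in\cU$, let $\psi_f:\Pi\to T_f^0$ be the $\omega$-invariant map that induces a conformal isomorphism on $\Pi/\omega$, sends $0$ to $\infty$, and tends to $0$ at the vertices.

\begin{definition}
Let $\cW_t$ be the set of $f\in\cU$ for which $\psi_f$ continues meromorphically to $E_t$ and omits there all free critical values of $f$. Put
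$$O_t=\{f\in\cW_t:0\text{ is not a free critical value}\},\qquad V_t=O_t\cap\cU^\circ.$$
\end{definition}

These sets decrease with $t$, and $\cW_0=S_d$. The next lemma adapts \cite[Lemma~3.14]{II}.

\begin{lemma}\label{extend}
Let $f\in\cW_t$. Then $\psi=\psi_f$ continues to $E_t'$ and induces an injection of $E_t'/\omega$ into $\widehat\C\setminus\{0\}$. It extends continuously to the closure, with value $0$ at the vertices of $\Pi$. Moreover,
$$\sigma_f\circ\psi=\psi\circ\cN\ \text{ on }E_t'\setminus\Int\Pi,\qquad \sigma_f^{-1}(\psi(E_t))=\psi(E_t'\setminus\Int\Pi).$$
There is an injective map $\chi=\chi_f$ on $E_t$ with $f\circ\chi=\psi$, $\chi(s)=\partial\Delta\setminus\{0\}$ and $\chi(E_t\cap H^+)\subset\overline\Delta$.
\end{lemma}

\begin{proof}
By induction along the steps of Lemma~\ref{steps}, we may assume that $\psi$ has the stated injectivity and continuity properties on $E=E_t$. The simply connected set $\psi(E)$ contains no finite critical value of $f$. So $\psi:E\to\psi(E)$ and $f:f^{-1}(\psi(E))\to\psi(E)$ are both cyclic coverings of degree $n$, branched only over $\infty$. Hence there are $n$ homeomorphisms $\chi:E\to f^{-1}(\psi(E))$ with $f\circ\chi=\psi$.

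The arc $\partial\Delta\setminus\{0\}$ is a lift of $\psi(s)$, so one of these maps sends $s$ onto it. Since $\chi(0)=\infty$, this map sends $E\cap H^-$ outside $\Delta$ and $E\cap H^+$ into $\overline\Delta$. It extends continuously to $\overline E$ because $f$ is finite-to-one, and it vanishes at the ends of $s$.

Define $\psi=f\circ\eta\circ\chi\circ\rho$ on $E'\cap H^+=\rho(E\cap H^-)$, and extend it by $\omega$-invariance. By the reflection principle this is an analytic continuation of $\psi$. It maps $E'\cap\Int H^+$ injectively into $\Omega_f$. The remaining assertions follow from this formula and $\sigma_f\circ f=f\circ\eta$.
\end{proof}

By Lemmas~\ref{steps} and~\ref{extend}, escape times on $\psi_f(E_t)$ are bounded in terms of $t$ alone. Also,
\begin{equation}\label{nest}
\cC_d=\bigcap_{t\geq0}\cW_t.
\end{equation}
Indeed, if $f\in\cC_d$, the continuation never meets a free critical value. Conversely, if $f$ lies in every $\cW_t$, then $\psi_f(\D)$ contains $T_f^0$ and is backward invariant. It is therefore the whole escaping set.

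\begin{lemma}\label{cont}
Let $g_k\to f$ in $\cU$, with $f\in\cW_t$. Suppose that those free critical values of $g_k$ that tend to $0$ have escape times tending to infinity. Then $g_k\in\cW_t$ for large $k$, and $\psi_{g_k}\to\psi_f$ uniformly on $E_t'$.
\end{lemma}

\begin{proof}
Uniform convergence on $\Pi$ is Rad\'o's theorem. By induction, assume uniform convergence on $E_t$. The non-zero free critical values of $f$ avoid the compact set $\psi_f(\overline{E_t})$. So the free critical values of $g_k$ converging to them avoid $\psi_{g_k}(E_t)$ for large $k$. The others avoid it because of their escape times. Thus $g_k\in\cW_t$.

The components of the $g_k$-preimages of small disks are uniformly small, so the lifts $\chi_{g_k}$ are equicontinuous on $E_t$. Every limit is a lift of $\psi_f$ that sends $s$ into $\partial\Delta$, hence equals $\chi_f$. The formula in the previous proof now gives convergence on $E_t'$.
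\end{proof}

In particular, $O_t$ is open in $\cU$, and $V_t$ is open in $\cP$. The map $\psi_f|_{E_t'}$ depends continuously on $f\in O_t$, and also on $f\in\cC_d$.

\subsection{The nest shrinks to the connectedness locus}

\begin{proposition}\label{shrink}
If $f_k\in\cW_{t_k}$ and $t_k\to\infty$, then a subsequence of $(f_k)$ converges to a point of $\cC_d$. Thus $\cC_d$ is compact, and each of its neighborhoods contains $\cW_t$ for large $t$.
\end{proposition}

Compactness of $\cC_d$ was first proved in \cite[Proposition~3.10]{I}.

\begin{proof}
\textbf{Step I: Limits exist.}
The maps $(f_k-f_k(1))/f_k'(1)$ are normalized univalent functions on $\Delta$. A subsequence converges to a polynomial that is univalent on $\Delta$. This limit has local degree exactly two at $0$, since a higher degree would violate univalence. Hence the $f_k$ converge as well. Their critical values lie in $\overline{\Omega_{f_k}}$, so the limit $f$ lies in $\cP$ by Lemma~\ref{basic}(3). Put $\Omega=f(\Delta)$ and $\psi_k=\psi_{f_k}$.

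Each $1/\psi_k$ is a univalent function of the $n$-th power of the variable, vanishing at $0$. By Koebe's theorem on $\Pi/\omega$, its derivative there is bounded above and below. So we may assume that $\psi_k\to\psi$ locally uniformly on $\D$, with $\psi$ injective on $\D/\omega$. By Hurwitz's theorem, $\psi$ omits the free critical values of $f$, and $\psi(\Int\Pi)$ is disjoint from $\overline\Omega$. Also $\psi(\partial\Pi\cap\D)\subset\overline\Omega$.

\smallskip\noindent\textbf{Step II: The complement of $\overline\Omega$ is connected.}
Let $y\in\C\setminus\overline\Omega$. A fixed disk about $y$ lies in $T^0_{f_k}$ for large $k$. Write $y=\psi_k(\zeta_k)$ with $\zeta_k\in\Pi$.

Suppose that a subsequence of $\zeta_k$ tends to a vertex, and use a vertex coordinate. The branch of $\psi_k^{-1}$ on our disk takes values in a strip of width one. So $|\psi_k'(\zeta_k)|$ is bounded below. On the other hand, by \eqref{strip}, $\psi_k$ is defined on disks about $\zeta_k$ of radii tending to infinity. It is uniformly bounded there, because it is injective modulo $\omega$ and takes all large values near the center of $\Pi$. Hence $\psi_k'(\zeta_k)\to0$, a contradiction.

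Therefore $y\in\psi(\Int\Pi)$, and $\widehat\C\setminus\overline\Omega=\psi(\Int\Pi)$ is connected.

\smallskip\noindent\textbf{Step III: The limit lies in $\cC_d$.}
We first note that $f|_{\partial\Delta}$ identifies only finitely many points. The rational map $z\mapsto(f(z),\overline{f(\eta(z))})$ equals $(f,\overline f)$ on $\partial\Delta$. It is birational onto its image, because $f^{-1}(\infty)=\{\infty\}$ and its second component is injective near $\infty$.

Suppose that $f(z_1)=f(z_2)$ for distinct $z_1,z_2\in\partial\Delta$. The chord $[z_1,z_2]$ maps to a Jordan curve in $\overline\Omega$, and the two pieces of $\Delta$ map to its two sides. The boundary of each piece contains a non-critical point of $\partial\Delta$ that is identified with no other point. Near the image of such a point there are points outside $\overline\Omega$. This contradicts Step II.

So $\Omega$ is a Jordan domain. By Rad\'o's theorem, $\psi(s)=\partial\Omega\setminus\{0\}$. This arc contains no free critical value, so $f\in\cU$ and $\psi=\psi_f$. By \eqref{nest}, $f\in\cC_d$.
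\end{proof}

\section{The interior of the parameter space is contractible}

\subsection{Surgery in families}
Let $X$ be a compact metric space, and let $x\mapsto f_x\in\cU$ be continuous. A \emph{modification} of this family consists of uniformly quasiregular smooth maps $\tilde f_x$ of the sphere, depending continuously on $x$ in $C^1$, with the following properties.
\begin{enumerate}
\item[(a)] $\tilde f_x=f_x$ near $\overline\Delta\cup\{\infty\}$, and $\tilde f_x^{-1}(\infty)=\{\infty\}$.
\item[(b)] Put $\tilde\sigma_x=\tilde f_x\circ\eta\circ(f_x|_{\overline\Delta})^{-1}$ and $M_x=\{\partial\tilde\sigma_x\neq0\}$. No orbit of $\tilde\sigma_x$ visits $M_x$ twice.
\end{enumerate}
We also fix sets $A_x$, possibly empty, such that $\bigcup_x\{x\}\times A_x$ is open and no orbit starting in $A_x$ visits $M_x$.

A \emph{straightening} at $x$ is a polynomial $F=h\circ\tilde f_x\circ H^{-1}\in\cP$. Here $h,H$ are quasiconformal homeomorphisms fixing $0$ and $\infty$, we require $H(\Delta)=\Delta$, and $h$ is conformal on $A_x$. Such an $F$ lies in $\cU$, and $\Omega_F=h(\Omega_{f_x})$. Its free critical values are the $h$-images of those of $\tilde f_x$.

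\begin{lemma}\label{surgery}
Suppose that all straightenings of a modification lie in a relatively open set $O\subset\cU$. For every $r<1$ close enough to $1$, there is a continuous map $\Theta:X\to O\cap\cU^\circ$ such that $\Theta(x)=f_x^r$ whenever $\tilde f_x=f_x$. Moreover, $\Theta(x)$ has as many distinct critical points as $\tilde f_x$ has branch points.
\end{lemma}

\begin{proof}
We suppress $x$ where possible. Let $\mu_0$ be the Beltrami coefficient of $\tilde\sigma$, and let $\mu_j$ be its pullback by $\tilde\sigma^j$, restricted to $\tilde\sigma^{-j}(M)$. By (b), these sets are disjoint and $\|\mu_j\|_\infty\leq k<1$ uniformly. For $0<\lambda<1$, put
$$\mu=\sum_{j\geq0}\lambda^j\mu_j.$$
Then $\mu=0$ on $A_x$, and $|\tilde\sigma^*\mu-\mu|\leq1-\lambda$ on $\Omega_{f_x}$.

The sum $\mu_0+\dots+\mu_j$ is the Beltrami coefficient of the $(j+1)$-st iterate, stopped on leaving $\Omega_{f_x}$. It is continuous at $(x,y)$ unless the orbit of $y$ meets $\partial\Omega_{f_x}$ or a branch point. Such $y$ form a null set. Since the tail of the series is uniformly small, $\mu$ and $\nu=\tilde f^*\mu$ depend continuously on $x$ in the sense of convergence almost everywhere.

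Let $h$ and $H$ solve the Beltrami equations for $\mu$ and $\nu$, and fix $0,1,\infty$. Then $h\circ\tilde f\circ H^{-1}$ is a polynomial. After rescaling $h$, it is an element $F_{\lambda,x}$ of $\cP$. It depends continuously on $x$, and it equals $f_x$ if $\tilde f_x=f_x$.

We have $\tilde f=\tilde\sigma\circ f\circ\eta$ outside $\Delta$. Therefore $\|\eta^*\nu-\nu\|_\infty\leq1-\lambda$. So $\eta H\eta H^{-1}$, which fixes $0,1,\infty$, tends to the identity as $\lambda\to1$.

Now let $\lambda_k\to1$ and $x_k\to x$. By compactness of normalized $K$-quasiconformal maps, a subsequence of the maps $h,H$ converges. The limit $H$ commutes with $\eta$ and fixes $1$, so it preserves $\Delta$. The limit $h$ is conformal on $A_x$. Thus the set $Z$ of all limits of sequences $F_{\lambda_k,x_k}$ is compact and consists of straightenings. In particular $Z\subset O$.

By Lemma~\ref{basic}, for $r<1$ close to $1$, the set $\{F^r:F\in Z\}$ lies in $O\cap\cU^\circ$, which is open in $\cP$. We take $\Theta(x)=F_{\lambda,x}^r$ with $\lambda$ close to $1$.
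\end{proof}

\subsection{Reduction to a Shabat slice}
Let $\pmb f\in\cP$ be given by $\pmb f'(z)=2z(1-z)^{d-1}$. It is the Shabat polynomial of the star-tree $\cT_*$. The preimages of its free critical value are $1$ and $v_w=-1/d$. The elements of $\cP$ with a single free critical point are exactly the maps $\pmb f^a$. By \eqref{interior}, those lying in $V_0$ form a set homeomorphic to the non-empty convex set $\Int S_{\cT_*}$.

\begin{proposition}\label{base}
$V_0$ is contractible.
\end{proposition}

\begin{proof}
Since $V_0$ is open and non-empty, it suffices to contract each continuous family $(f_x)$ in $V_0$ parametrized by a sphere. We will deform it into the slice just described. Choose a closed disk $D\subset\Delta$, centered at $1$, such that $f_x(D)$ contains the free critical values of $f_x$ for all $x$.

\smallskip\noindent\textbf{Step I: Merging the critical values.}
Let $m_u$, $0\leq u<1$, be an isotopy of $\Delta$ supported in a fixed compact set, with $m_0=\mathrm{id}$ and $m_u(z)=1+(1-u)(z-1)$ on $D$. Extend $f_x\circ m_u\circ f_x^{-1}$ from $\Omega_{f_x}$ to the sphere by the identity. Postcompose $f_x$ with this map outside $\Delta$, and leave $f_x$ unchanged on $\Delta$. The resulting quasiregular map equals $f_x$ on a fixed disk $N\supset\overline\Delta$.

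By the measurable Riemann mapping theorem, it has the form $p\circ G$. Here $p=p_{x,u}\in\cP$, and $G=G_{x,u}$ is conformal on $N$ with $G(0)=0$ and $G'(0)=1$. Both depend continuously on $(x,u)$, and
\begin{equation}\label{sheet}
p\circ G=f_x\quad\text{on }N.
\end{equation}
The free critical values of $p$ lie in $f_x(m_u(D))\subset f_x(D)$.

We claim that $p$ and $G|_N$ extend continuously to $u=1$. The maps $G|_N$ form a normal family. By \eqref{sheet}, the $p$ are bounded on a fixed disk about $0$, so Lemma~\ref{basic}(3) applies.

Consider a limit $(p,G)$ at $(x,1)$. All free critical values of $p$ equal $f_x(1)$, so this value has $n-(d-1)=2$ preimages. One of them is $G(1)$, which is not critical by \eqref{sheet}. Hence $p$ has a single free critical point, and $p=\pmb f^a$ with $a^2=\pmb f(1)/f_x(1)$. The set of limits $p$ is thus finite. It is also connected, because $(x,1)$ has arbitrarily small neighborhoods whose part $u<1$ is connected. So $p$ is unique, and then so is $G|_N$ by \eqref{sheet}. This proves the claim.

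\smallskip\noindent\textbf{Step II: Shrinking the disk.}
Put $\xi=\re(1/z)-\frac12$, so that $\Delta=\{\xi>0\}$. For $\ell\geq0$, let $\Delta^\ell=\{\xi>\ell\}=(1+2\ell)^{-1}\Delta$. The reflection $\eta_\ell$ in $\partial\Delta^\ell$ sends $\xi$ to $2\ell-\xi$.

The functions $1/G-1/z$ are uniformly bounded on $\overline\Delta$, say by $b_0$. Fix $\ell_1>6b_0$. We follow a homotopy in two stages.
\begin{itemize}
\item First, $(p,G)=(f_x,\mathrm{id})$ and $\ell$ grows from $0$ to $\ell_1$. Here we put $b=0$.
\item Then $\ell=\ell_1$ and $(p,G)=(p_{x,u},G_{x,u})$, with $u\in[0,1]$. Here we put $b=b_0$.
\end{itemize}
Throughout, $|\xi\circ G-\xi|\leq b$ on $\overline\Delta\setminus\{0\}$. Hence $G(\Delta)\supset\{\xi>b\}\supset\Delta^\ell$. It follows from \eqref{sheet} that $p^{1/(1+2\ell)}\in\cU$. However, the free critical values may have left $p(\Delta^\ell)$.

\smallskip\noindent\textbf{Step III: Pushing the critical values back.}
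Choose a smooth family of diffeomorphisms $\phi_\ell$ of $\Delta$, $0\leq\ell\leq\ell_1$, supported in a fixed compact set, such that
$$\phi_0=\mathrm{id},\qquad \phi_\ell=\mathrm{id}\text{ on }\{\xi\geq5\ell/3\},\qquad \phi_\ell(D)\subset\{\xi>4\ell/3\}.$$
For instance, take the flow of $\beta\cdot\gamma(5\ell/3-\xi)\,\partial/\partial\xi$ in the $w$-plane, for a large fixed time. Here $\beta$ is a bump function equal to $1$ on the horizontal segments from $D$ to $\{\xi=2\ell_1\}$, and $\gamma\geq0$ is smooth and positive exactly on $(0,\infty)$.

Let $\hat\phi=f_x\circ\phi_\ell\circ f_x^{-1}$, extended by the identity. Define $\tilde p=p$ on $G(\Delta)$ and $\tilde p=\hat\phi\circ p$ elsewhere. The free critical values of $\tilde p$ lie in $p(G(\phi_\ell(D)))$. This set lies in $p(\Delta^\ell)$, because $4\ell/3-b\geq\ell$.

We check that, after rescaling $\Delta^\ell$ to $\Delta$, the maps $\tilde p$ form a modification. Property (a) is clear, and nothing is modified when $\ell=0$. Let $\ell>0$. If $z\in\Delta^\ell$ and $p(z)\in M$, then $\eta_\ell(z)\notin G(\Delta)$, so $\xi(z)\geq2\ell-b$. Also, $\tilde\sigma(M)$ lies in the support of $\hat\phi$. Every point of this support is $p(z)$ for some $z\in G(\Delta)$ with
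$$\xi(z)\leq5\ell/3+b<2\ell-b.$$
If $\xi(z)\leq\ell$, this point is outside $p(\Delta^\ell)$. Otherwise it is not in $M$, and $\eta_\ell(z)\in G(\Delta)\setminus\overline{\Delta^\ell}$, so its next iterate is outside $p(\Delta^\ell)$. This proves (b).

All straightenings lie in $O_0$. Lemma~\ref{surgery}, with $A_x=\emptyset$, gives a homotopy in $V_0$ from $(f_x^r)$ to a family of maps with a single free critical point. The latter family contracts in the convex slice. Finally, $(f_x^r)$ is homotopic to $(f_x)$ in $V_0$ when $r$ is close to $1$.
\end{proof}

\subsection{Passing to deeper levels}

\begin{theorem}\label{contractible}
For every $t\geq0$, the open set $V_t$ is contractible. Moreover, $V_0=\Int S_d$.
\end{theorem}

\begin{proof}
By Proposition~\ref{base} and Lemma~\ref{steps}, it suffices to pass from $V_t$ to $V_{t'}$ when there is $t''>t'>t$ with $E_{t''}\subset E_t'$. Let $(f_x)$ be a family in $V_{t'}$ parametrized by the boundary of a closed ball $X$. We allow $X$ to be a point, which will show that $V_{t'}\neq\emptyset$. Extend the family to a map $X\to V_t$. By Lemmas~\ref{extend} and~\ref{cont}, the maps $\psi_x=\psi_{f_x}$ are defined on $E_{t''}$ and are continuous in $x$.

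Let $Y$ be the set of $\zeta\in E_{t'}$ such that $\psi_x(\zeta)$ is a free critical value of $f_x$ for some $x$. It is disjoint from $E_t$. It is compact in $\D$, because $\psi_x$ vanishes at the vertices and the free critical values do not.

The radial segments from $Y$ out to $\partial E_{t'}$ form a compact subset of $\Int E_{t''}\setminus E_t$. Choose a smooth, $\omega$-invariant, outward radial vector field that is compactly supported in this open set and non-zero on these segments. Its flow $\phi_u$, $u\geq0$, maps $\D\setminus E_{t'}$ into itself. For some $u_1$, it carries $Y$ outside $E_{t'}$ at time $u_1$.

Put $\hat\phi=\psi_x\circ\phi_u\circ\psi_x^{-1}$, extended by the identity. Define $\tilde f_{x,u}=f_x$ on $\Delta$ and $\tilde f_{x,u}=\hat\phi\circ f_x$ elsewhere, so that $\tilde\sigma=\hat\phi\circ\sigma_{f_x}$. Let $A=\psi_x(\Int E_{t''})$. Then
$$\sigma_{f_x}(A\cap\overline{\Omega_{f_x}})\subset\psi_x(E_t)\subset A,$$
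and $\psi_x(E_t)$ misses the support of $\hat\phi$. So $A$ is forward invariant under $\tilde\sigma$ and disjoint from $M$, while $\tilde\sigma(M)\subset A$. We therefore have a modification. We restrict it to the ball
$$X'=(\partial X\times[0,u_1])\cup(X\times\{u_1\}).$$

Let $F=h\circ\tilde f_{x,u}\circ H^{-1}$ be a straightening at $(x,u)\in X'$. Since $h$ is conformal on $A$, the map $h\circ\psi_x$ continues $\psi_F$ to $\Int E_{t''}$. The free critical values of $F$ are the images of those of $f_x$ under $h\circ\hat\phi$. By the choice of $X'$, they avoid $h(\psi_x(E_{t'}))\cup\{0\}$. Thus $F\in O_{t'}$.

Lemma~\ref{surgery} gives a map $X'\to V_{t'}$ with boundary values $(f_x^r)$. So the original family is null-homotopic in $V_{t'}$, and $V_{t'}$ is contractible.

Clearly $V_0\subset\Int S_d$. Conversely, let $f\in\Int S_d$. Then $f^r\in S_d$ for some $r>1$, so $f\in\cU^\circ$. Let $g$ be near $f$, and let $\epsilon>0$ be small. The preimages of $-\epsilon$ near the cusp have $\re w=\frac12\re c_3(g)+o(1)<\frac12$, so $-\epsilon\notin\overline{\Omega_g}$. If $0$ were a free critical value of $f$, then $\Phi_{-\epsilon}(f)$ would lie outside $S_d$. Hence $f\in V_0$.
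\end{proof}

\section{The connectedness locus is cell-like}

\subsection{A sector of definite size at the cusp}

\begin{lemma}\label{wedge}
There are $r_0>0$ and $0<\theta_0<\pi/2$ such that, for every $f\in\cC_d$, all points $y$ with $0<|y|<r_0$ and $|\arg(-y)|<\theta_0$ escape.
\end{lemma}

\begin{proof}
For $f\in\cC_d$, the map $g=1/\chi_f$ is univalent on all of $\D$, with values in the $w$-plane $\C$. It sends $s$ onto the line $L=\{\re w=1/2\}$. Let $\delta(w)$ be the distance from $w$ to $\partial g(\D)$. We claim that, uniformly in $f$,
\begin{equation}\label{claim}
\delta(w)\geq c|w|\qquad\text{for all large }w\in L.
\end{equation}
This implies the lemma. Indeed, a point $y$ as in the statement equals $f(1/w)$ for some $w=y^{-1/2}+O(1)$. For small $\theta_0$ and $r_0$, such a $w$ lies in $g(\D)$, so $y\in\psi_f(\D)$.

The two ends of $L$ are treated in the same way. We consider the end at which $s=i\R_+$ in a vertex coordinate. There $\cN^2(iy+2)=iy$ for $y>0$. By Lemma~\ref{cont} and compactness of $\cC_d$, the points $\psi_f(iy)$ and $\psi_f(iy\pm2)$ tend to $0$ uniformly as $y\to\infty$.

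Put $v=(\eta\tau)^2-\mathrm{id}$, which is holomorphic near $w=\infty$. By \S\ref{cusp}, there is a uniform $y_0\geq4$ such that
\begin{equation}\label{shift}
v(g(iy))=g(iy+2)-g(iy)\qquad(y\geq y_0).
\end{equation}
Koebe's theorems then give, with universal constants,
\begin{equation}\label{koebe}
|v(g(iy))|\asymp|g'(iy)|\asymp\frac{\delta(g(iy))}{y}\qquad(y\geq y_0).
\end{equation}

Suppose that \eqref{claim} fails. Then there are $f_k\to f$ in $\cC_d$ and $w_k=g_k(iy_k)\to\infty$, with $y_k\to\infty$ and $\delta_k=\delta(w_k)=o(|w_k|)$. By analytic continuation of \eqref{shift}, $v_k$ has no zero in $B(w_k,\delta_k)$. Define
$$P_k(x)=\frac{v_k(w_k+\delta_kx)}{v_k(w_k)}.$$

The function $v$ of the limit $f$ is not identically zero, by \eqref{shift}. So on a small disk about $z=0$ we can write $v_k=e_k(z)\prod_{j=1}^m(z-z_{j,k})$, where $m$ is fixed and $e_k$ converges to a zero-free function. Consequently, locally uniformly in $x$,
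$$P_k(x)=(1+o(1))\prod_{j=1}^m\Big(1-\frac{x}{x_{j,k}}\Big),\qquad x_{j,k}=\frac{1/z_{j,k}-w_k}{\delta_k},\quad |x_{j,k}|\geq1.$$
Along a subsequence, $P_k$ converges to a polynomial $P$ with $P(0)=1$.

The reflection $\eta$ conjugates $(\eta\tau)^2$ to its inverse. So the zeros of $v_k$ are symmetric about $L$, and by \eqref{koebe} none of them lies on $L$ near $w_k$. Hence $\deg P$ is even. For $w=w_k+\delta_kx=g_k(iy)$ with $y\geq y_k$, estimate \eqref{koebe} gives
$$|P_k(x)|\leq C\,\frac{\delta(w)}{\delta_k}\leq C(1+|x|).$$
Thus $\deg P\leq1$, and so $P\equiv1$.

Now fix $R$, and move from $w_k$ a distance $R\delta_k$ along $L$ in the direction of decreasing $y$. For large $k$ we stay in the region $y\geq y_0$, since the points $g_k(iy_0)$ are bounded. By \eqref{koebe} and $P\equiv1$, we have $|g_k'|\leq C'\delta_k/y_k$ along the way, with $C'$ universal. So $y$ decreases by at least $Ry_k/C'$. This is impossible for $R>C'$, and \eqref{claim} follows.
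\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{celllike}
The connectedness locus $\cC_d$ is cell-like.
\end{theorem}

\begin{proof}
By Proposition~\ref{shrink} and Theorem~\ref{contractible}, $\cC_d$ is compact and non-empty. Let $N$ be a neighborhood of $\cC_d$ in $\C^{d-1}$, and choose $t$ with $V_t\subset N$.

Let $r_k\uparrow1$. By Lemma~\ref{basic}, there are $\epsilon_k\downarrow0$ such that the maps
$$\Theta_k(f)=\Phi_{\epsilon_k}(f^{r_k})$$
send $\cC_d$ into $\cU^\circ$. They converge uniformly to the inclusion, so they are homotopic to it in $N$ for large $k$. Since $V_t$ is contractible, it suffices to show that $\Theta_k(\cC_d)\subset V_t$ for large $k$.

If this fails, then along a subsequence there are $f_k\to f$ in $\cC_d$ with $g_k=\Theta_k(f_k)\notin V_t$. Note that $g_k\to f$. The free critical values of $g_k$ are the points $r_k^{-2}y+\epsilon_k$, where $y$ runs over those of $f_k$.

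Consider a sequence of them tending to $0$. By Lemma~\ref{wedge}, the corresponding points $y$ eventually lie outside the open convex cone $\Sigma=\{y\neq0:|\arg(-y)|<\theta_0\}$. Since $-\epsilon_k\in\Sigma$, the points $r_k^{-2}y+\epsilon_k$ lie outside $\Sigma\cup\{0\}$. They are therefore non-zero, and their escape times tend to infinity by Lemma~\ref{basic}(4). Lemma~\ref{cont} now gives $g_k\in V_t$ for large $k$, a contradiction.
\end{proof}

A cell-like set is connected, and its complement is connected by Alexander duality. Theorem~\ref{C} thus follows from Theorems~\ref{contractible} and~\ref{celllike}.

\end{document}
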